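\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\w}[1]{\widehat{#1}}

\begin{document}

\title{On the acceleration of empirical means by kernel smoothing:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\scshape Abstract:}\ Consider independent random vectors $X_1,\ldots,X_n$ in $\R^d$ with a common smooth density, and let $\w f^{(i)}$ be the kernel estimator of this density computed without $X_i$. A theorem of Delyon and Portier gives rates faster than root $n$ for the error
\begin{align*}
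n^{-1}\sum_{i=1}^n\frac{\varphi(X_i)}{\w f^{(i)}(X_i)}-\int\varphi(x)dx,
\end{align*}
and for a bias-corrected version of it. We prove both bounds by one short argument. Subtracting from each summand its own convolution with the kernel splits the error into two terms. One is handled by a leave-one-out covariance identity, and the other by elementary algebra at a fixed point of $\R^d$. No $U$-statistic and no uniform convergence theorem is involved. The argument also improves one term in the bound for the corrected estimator, from $(nh^d)^{-3/2}$ to $(nh^d)^{-2}$, where $h$ is the bandwidth.

\bigskip

\section{Introduction}

Consider independent random vectors $X_1,\ldots,X_n$ in $\R^d$ with common density $f$, and a compactly supported function $\varphi:\R^d\to\R$. Given a kernel $K$ and a bandwidth $h=h_n$, put
\begin{align}\label{loo}
z_j(x)=(nh^d)^{-1}K(h^{-1}(x-X_j)),\qquad \w f^{(i)}(x)=\sum_{j\neq i}z_j(x).
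\end{align}
Delyon and Portier \cite{dp13,dp16} proved that, for $f$ smooth enough and $h$ suitably chosen,
\begin{align}\label{result}
n^{1/2}\left(n^{-1}\sum_{i=1}^n\frac{\varphi(X_i)}{\w f^{(i)}(X_i)}-\int\varphi(x)dx\right)\overset{\P}{\longrightarrow}0.
\end{align}
Dividing by an estimate of $f$ is thus more accurate than dividing by $f$. Their main theorem gives a rate in (\ref{result}), and a better rate for a corrected estimator. They attribute a first result of this kind to Vial \cite{vial}.

The proofs that we know all begin by expanding $1/\w f^{(i)}$ around a deterministic function. In \cite{dp13} this produces six terms. Bounding them takes a degenerate $U$-statistic, the Efron--Stein inequality applied to a triple sum, Rosenthal's inequality, and the uniform consistency theorem of Devroye and Wagner \cite{dw}. The journal version \cite{dp16} starts from the same expansion. Aza\"{\i}s, Delyon and Portier \cite{adp} treat the uncorrected estimator for Markov chains, by linearization, a Hoeffding decomposition and empirical process theory.

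We start from an exact identity instead. Write $g_h(x)=\int g(x+hu)K(u)du$ for the regularization of a function $g$, so that $g_h(X_i)=n\int gz_i$. Leaving aside small denominators for the moment, set $g_i=\varphi/\w f^{(i)}$. Then
\begin{align}\label{idea}
n^{-1}\sum_{i=1}^ng_i(X_i)-\int\varphi
=n^{-1}\sum_{i=1}^n\big(g_i-(g_i)_h\big)(X_i)+\int\varphi\,\Big(\sum_{i=1}^n\frac{z_i}{\w f^{(i)}}-1\Big).
\end{align}
Three points explain why this is useful.

\begin{enumerate}[(A)]
\item In the first term on the right, the function $g_i-(g_i)_h$ is small, is independent of $X_i$, and changes little when a second observation is deleted. A second moment bound follows at once. All that is used about $t\mapsto1/t$ here is that it is bounded and Lipschitz away from $0$.

\item In the second term, the bracket would be exactly zero if $\w f^{(i)}$ were replaced by $\sum_jz_j$. Putting back the missing $z_i$ shows that it is of order $(nh^d)^{-1}$. For the corrected estimator, the same computation gives $(nh^d)^{-2}$. No cancellation between different points $x$ is needed.

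\item Small denominators are removed by truncation. Since $g_i$ is evaluated at a point independent of it, Bernstein's inequality at a fixed $x$ is enough to show that the truncation is inactive. This is the only concentration inequality in the proof.
\end{enumerate}

The covariance identity behind Point (A) is not new. It belongs to the theory of stable learning algorithms, see Feldman and Vondr\'ak \cite[Section 4]{fv} and Bousquet, Klochkov and Zhivotovskiy \cite[Section 5]{bkz}. Chen, Syrgkanis and Austern \cite{csa} use it in semiparametric estimation under the name of double centering. We include its short proof. Leave-one-out control variates, built from nearest neighbors, are used for integration by Leluc, Portier, Segers and Zhuman \cite{lpsz}, and the computation in Point (B) is in the spirit of Quenouille's jackknife \cite{quenouille}. Our contribution is the splitting (\ref{idea}), which reduces the theorem of \cite{dp13} to these elementary tools.

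Section \ref{s1} states the theorem and compares it with that of \cite{dp13}. Section \ref{s2} contains some final comments, and Section \ref{s3} contains all the proofs.

\section{Integral approximation with leave-one-out weights}\label{s1}

The two estimators of $I(\varphi)=\int\varphi(x)dx$ introduced in \cite{dp13} are
\begin{align*}
\w I(\varphi)=n^{-1}\sum_{i=1}^n\frac{\varphi(X_i)}{\w f^{(i)}(X_i)},\qquad
\w I_{cor}(\varphi)=n^{-1}\sum_{i=1}^n\frac{\varphi(X_i)}{\w f^{(i)}(X_i)}\left(1-\frac{\w v^{(i)}(X_i)}{\w f^{(i)}(X_i)^2}\right),
\end{align*}
where
\begin{align*}
\w v^{(i)}(x)=\frac1{(n-1)(n-2)}\sum_{j\neq i}\big(h^{-d}K(h^{-1}(x-X_j))-\w f^{(i)}(x)\big)^2.
\end{align*}
Terms with $\varphi(X_i)=0$ count as zero. If another term has a zero denominator, the estimators may be given any value. The density estimator is normalized by $n$ in the statement of \cite{dp13}, as in (\ref{loo}), but by $n-1$ in its proof and in \cite{dp16}. We allow both conventions.

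We write $\|\cdot\|_p$ for the norm of $L_p(\R^d,dx)$. For $s=k+\alpha$ with $k\in\N$ and $0<\alpha\le1$, a $k$ times differentiable function $g$ is in the Nikol'ski class $\mathcal H_s$ if, for some constant $C$,
\begin{align}\label{nikol}
\|g^{(l)}(\cdot+u)-g^{(l)}\|_2\le C|u|^\alpha\qquad\text{for all $u\in\R^d$ and all multi-indices $|l|\le k$.}
\end{align}
A kernel has order $r$ if $\int K=1$ and $\int u^lK(u)du=0$ for $0<|l|<r$. Our assumptions involve a real number $s>0$ and an integer $r\ge s$.

\begin{enumerate}[({A}1)]
\item The integrand $\varphi$ is in $\mathcal H_s$, and its support $Q$ is compact.
\item The density $f$ and its derivatives of order $r$ are bounded on $\R^d$.
\item There is $b>0$ such that $f\ge b$ on $Q$.
\item The kernel $K$ is bounded, symmetric, of order $r$, and $\int|u|^r|K(u)|du<\infty$.
\end{enumerate}

\begin{theorem}\label{main}
Suppose that \emph{(A1--A4)} hold, that $h\to0$ and that $nh^d/\log n\to\infty$. Then
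\begin{align}
n^{1/2}\big(\w I(\varphi)-I(\varphi)\big)&=O_\P\big(h^s+n^{1/2}h^r+n^{-1/2}h^{-d}\big),\label{bound1}\\
n^{1/2}\big(\w I_{cor}(\varphi)-I(\varphi)\big)&=O_\P\big(h^s+n^{1/2}h^r+n^{-1/2}h^{-d/2}+n^{-3/2}h^{-2d}\big).\label{bound2}
\end{align}
\end{theorem}

This contains Theorem 1 of \cite{dp13}, which reads as follows.

\begin{corollary}\label{original}
Under \emph{(A1--A4)}, each of the estimates \emph{(\ref{bound1})} and
\begin{align}\label{bound3}
n^{1/2}\big(\w I_{cor}(\varphi)-I(\varphi)\big)=O_\P\big(h^s+n^{1/2}h^r+n^{-1/2}h^{-d/2}+n^{-1}h^{-3d/2}\big)
\end{align}
holds as soon as the sum on its right-hand side tends to zero.
\end{corollary}

\begin{remark}
Assumptions (A1--A3) are those of \cite{dp13}. Assumption (A4) asks for one moment of $|K|$ where \cite{dp13,dp16} ask for exponential decay. Unlike \cite{dp16}, we do not require $\varphi$ to be bounded. Note that $\varphi$ and its derivatives up to order $k$ are in $L_2$, hence in $L_1$, as one sees by taking $|u|$ larger than the diameter of $Q$ in (\ref{nikol}). The condition $r\ge s$, absent from \cite{dp16}, costs nothing: if $s>r$, then $\varphi\in\mathcal H_r$ and $h^r\le n^{1/2}h^r$.
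\end{remark}

\begin{remark}
With $h=n^{-a}$, the right-hand side of (\ref{bound2}) tends to zero when $1/(2r)<a<3/(4d)$. The corrected estimator therefore beats the root $n$ rate, for a suitable bandwidth, whenever $r>2d/3$. Bound (\ref{bound3}) requires $r>3d/4$.
\end{remark}

\begin{remark}
The last terms of (\ref{bound1}) and (\ref{bound2}) are easy to visualize when $K$ is the indicator of $[-1/2,1/2]^d$. Suppose that the window around $x$ contains $m\ge2$ observations. The bracket in (\ref{idea}) is then exactly $1/(m-1)$. Its analogue for the corrected estimator, with $\sum_{j\ne i}z_j^2$ in place of the nearly equal quantity $\w v^{(i)}$, is
\begin{align*}
\frac m{m-1}-\frac m{(m-1)^2}-1=-\frac1{(m-1)^2}.
\end{align*}
Typically $m$ is close to $nh^df(x)$.
\end{remark}

\section{Concluding remarks}\label{s2}

The splitting (\ref{idea}) separates the sources of error. The smoothness of $\varphi$ enters only through $\|\psi-\psi_h\|_2$, where $\psi=\varphi/f$, and only in the first term. The correction does not change our bound on that term. Its role is to cancel the leading part of the second one. We have restricted ourselves to rates for independent samples. The central limit theorems of \cite{dp16} and the Markovian setting of \cite{adp} are not covered here.

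\section{Proofs}\label{s3}

\subsection{Proof of Theorem \ref{main}}

We use two elementary lemmas, proved in Section \ref{lemmas}, and Bernstein's inequality \cite[Chapter 2]{blm}: if $\xi_j$ are independent and centered, with $|\xi_j|\le a$ and $\sum_j\E[\xi_j^2]\le\sigma^2$, then
\begin{align*}
\P\Big(\sum_j\xi_j\ge t\Big)\le\exp\Big(-\frac{t^2}{2\sigma^2+2at/3}\Big),\qquad t>0.
\end{align*}

Put $N=nh^d$. Throughout, $n$ is large, so that $1\le N\le n$. The constants $C$, and those implied by $O(\cdot)$, are deterministic and do not depend on $n$, $x$, $i$ or $j$. We often omit the argument $x$. By (A2) and (A4),
\begin{align}\label{moments}
|z_j|\le\frac CN,\qquad\E[z_j]=\frac{f_h}n,\qquad\E[z_j^2]\le\frac{\|f\|_\infty\|K\|_2^2}{nN}.
\end{align}
Define
\begin{align*}
S=\sum_jz_j,\qquad V=\sum_jz_j^2,\qquad S_i=S-z_i,\qquad V_i=V-z_i^2.
\end{align*}
The two estimators are treated together: we set $\gamma=0$ for $\w I$ and $\gamma=1$ for $\w I_{cor}$. Their weights will be replaced by $\tau_i=\tau(S_i,V_i)$, where
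\begin{align*}
\tau(y,v)=\frac1{y\vee(b/2)}-\gamma\,\frac{v\wedge1}{(y\vee(b/2))^3},\qquad y\in\R,\ v\ge0.
\end{align*}
The function $\tau$ is bounded, and it is a Lipschitz function of $(y,v\wedge1)$. The random function $g_i=\varphi\tau_i$ does not involve $X_i$. Since $(g_i)_h(X_i)=n\int g_iz_i$, we have
\begin{align}\label{decomp}
n^{-1}\sum_{i=1}^ng_i(X_i)-I(\varphi)=\w R_1+\w R_2,
\end{align}
with
\begin{align*}
\w R_1=n^{-1}\sum_{i=1}^n\big(g_i-(g_i)_h\big)(X_i),\qquad
\w R_2=\int\varphi\,\Big(\sum_{i=1}^nz_i\tau_i-1\Big).
\end{align*}

\paragraph{Step 1\,:} \emph{The estimator equals $n^{-1}\sum_ig_i(X_i)+O_\P(n^{-1})$.}

Let $M=\|f\|_\infty\|K\|_2^2+1$. For $x\in Q$, consider the event
\begin{align*}
G_i(x)=\{S_i(x)\ge b/2,\ NV_i(x)\le M\}.
\end{align*}
By (\ref{moments}) and Lemma \ref{bias}, $\E[S_i]\ge3b/4$ and $\E[NV_i]\le M-1$. The summands $z_j$ and $Nz_j^2$ are bounded by $C/N$ and have second moments at most $C/(nN)$. Bernstein's inequality gives, for some constant $\kappa>0$,
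\begin{align}\label{bad}
\sup_{x\in Q}\P(G_i(x)^c)\le2e^{-\kappa N}\le n^{-3}.
\end{align}
As $G_i(x)$ does not involve $X_i$, we may integrate this bound against $f(x)dx$ over $Q$ and sum over $i$. Hence, with probability at least $1-n^{-2}$, the event $G_i(X_i)$ occurs for every $i$ such that $X_i\in Q$.

On $G_i(x)$ the truncation is inactive, that is, $\tau_i=S_i^{-1}-\gamma V_iS_i^{-3}$. Moreover $\w f^{(i)}=\lambda S_i$, where $\lambda=1$ or $n/(n-1)$ according to the normalization, and
\begin{align*}
\w v^{(i)}=\frac{n^2V_i-2n\lambda S_i^2+(n-1)\lambda^2S_i^2}{(n-1)(n-2)}=V_i+O\Big(\frac{V_i+S_i^2}n\Big).
\end{align*}
So $1/\w f^{(i)}-\gamma\,\w v^{(i)}/(\w f^{(i)})^3=\tau_i+O(n^{-1})$ on $G_i(x)$. The claim follows because $\E|\varphi(X_1)|<\infty$.

\paragraph{Step 2\,:} $\w R_1=O_\P\big(h^r+n^{-1/2}h^s+(nN)^{-1/2}\big)$.

Let $D_i=g_i-(g_i)_h$. By the symmetry of $K$ and Lemma \ref{bias},
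\begin{align}\label{mean}
\Big|\int D_if\Big|=\Big|\int g_i\,(f-f_h)\Big|\le C\|\varphi\|_1h^r.
\end{align}
For $j\ne i$, deleting $X_j$ as well gives $g_{ij}=\varphi\,\tau(S_i-z_j,V_i-z_j^2)$ and $D_{ij}=g_{ij}-(g_{ij})_h$. The function $\psi=\varphi/f$, extended by $0$ outside $Q$, equals $\varphi\,\tau(f,0)$. The Lipschitz property of $\tau$, together with (\ref{moments}) and Lemma \ref{bias}, yields
\begin{align*}
\E\|g_i-\psi\|_2^2&\le C\int\varphi^2\,\E\big[(S_i-f)^2+V_i\big]\le C(h^{2r}+N^{-1}),\\
\E\|g_i-g_{ij}\|_2^2&\le C\int\varphi^2\,\E[z_j^2]\le C(nN)^{-1}.
\end{align*}
The linear map $g\mapsto g-g_h$ has norm at most $1+\|K\|_1$ on $L_2$, and $\|\psi-\psi_h\|_2\le Ch^s$ by Lemma \ref{bias}. As $r\ge s$, it follows that
\begin{align*}
\E\|D_i\|_2^2\le C(h^{2s}+N^{-1}),\qquad\E\|D_i-D_{ij}\|_2^2\le C(nN)^{-1}.
\end{align*}
By Lemma \ref{cov}, the second moment of $\w R_1-n^{-1}\sum_i\int D_if$ is at most $C(n^{-1}h^{2s}+(nN)^{-1})$. With (\ref{mean}), this proves the claim.

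\paragraph{Step 3\,:} $\E|\w R_2|\le C(N^{-1-\gamma}+n^{-1})$.

Fix $x\in Q$ and suppose that all the events $G_i(x)$ occur. Then $S=(n-1)^{-1}\sum_iS_i\ge b/2$ and $V=(n-1)^{-1}\sum_iV_i\le2M/N$. Since $S_i=S-z_i$ and $V_i=V-z_i^2$, with $|z_i|\le C/N$,
\begin{align*}
\tau_i=\frac1{S_i}-\gamma\frac{V_i}{S_i^3}=\frac1S+\frac{z_i}{S^2}-\gamma\frac V{S^3}+O\Big(\frac{|z_i|}N\Big).
\end{align*}
Multiplying by $z_i$ and summing over $i$, we get
\begin{align*}
\sum_{i=1}^nz_i\tau_i-1=(1-\gamma)\frac V{S^2}+O\Big(\frac VN\Big)=O(N^{-1-\gamma}).
\end{align*}
The left-hand side is always $O(n)$, and by (\ref{bad}) the probability that some $G_i(x)$ fails is at most $n^{-2}$. Therefore $\E|\sum_iz_i\tau_i-1|\le C(N^{-1-\gamma}+n^{-1})$. It remains to integrate against $|\varphi(x)|dx$.

\medskip

Because $n^{-1}\le(nN)^{-1/2}$, decomposition (\ref{decomp}) and the three steps show that the error of the estimator is
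\begin{align*}
O_\P\big(h^r+n^{-1/2}h^s+(nN)^{-1/2}+N^{-1-\gamma}\big).
\end{align*}
For $\gamma=1$ this is (\ref{bound2}). For $\gamma=0$ it is (\ref{bound1}), since $(nN)^{-1/2}\le N^{-1}$.\qed

\subsection{Proof of Corollary \ref{original}}

If the sum in (\ref{bound1}) or the sum in (\ref{bound3}) tends to zero, then $h\to0$ and $nh^d\ge n^{1/3}$ for large $n$. So Theorem \ref{main} applies. Finally, (\ref{bound2}) implies (\ref{bound3}) because $n^{-3/2}h^{-2d}=(nh^d)^{-1/2}\,n^{-1}h^{-3d/2}$.\qed

\subsection{Two lemmas}\label{lemmas}

The first lemma is the covariance argument of \cite{fv,bkz,csa}, in the form that we need.

\begin{lemma}\label{cov}
For $i\ne j$, let $D_i$ and $D_{ij}$ be random functions on $\R^d$, depending measurably on $(X_k)_{k\ne i}$ and on $(X_k)_{k\ne i,j}$ respectively, with $\E\|D_i\|_2^2$ and $\E\|D_{ij}\|_2^2$ finite. Then $W_i=D_i(X_i)-\int D_if$ satisfies
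\begin{align*}
\E\Big[\Big(n^{-1}\sum_{i=1}^nW_i\Big)^2\Big]\le\|f\|_\infty\Big(n^{-1}\max_i\E\|D_i\|_2^2+\max_{i\ne j}\E\|D_i-D_{ij}\|_2^2\Big).
\end{align*}
\end{lemma}

\begin{proof}
Put $W_{ij}=D_{ij}(X_i)-\int D_{ij}f$. Given $(X_k)_{k\ne i}$, the variables $W_i$ and $W_i-W_{ij}$ are centered, with variances at most $\|f\|_\infty\|D_i\|_2^2$ and $\|f\|_\infty\|D_i-D_{ij}\|_2^2$. Since $W_{ij}$ does not involve $X_j$ and $W_{ji}$ does not involve $X_i$,
\begin{align*}
\E[W_iW_j]=\E[(W_i-W_{ij})W_j]=\E[(W_i-W_{ij})(W_j-W_{ji})].
\end{align*}
Expand the square and apply the Cauchy--Schwarz inequality to each cross term.
\end{proof}

The second lemma is the classical bound on the bias of a kernel approximation, see \cite[Chapter 1]{tsybakov} for $d=1$.

\begin{lemma}\label{bias}
Under \emph{(A1--A4)}, with $\psi=\varphi/f$ on $Q$ and $\psi=0$ elsewhere,
\begin{align*}
\|f_h-f\|_\infty\le Ch^r,\qquad\|\psi_h-\psi\|_2\le Ch^s.
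\end{align*}
\end{lemma}

\begin{proof}
Let $p\in\{2,\infty\}$, $k\le r-1$ and $0<\alpha\le1$. Let $g\in L_p$ be $k$ times differentiable, with
\begin{align}\label{modulus}
\|g^{(l)}(\cdot+u)-g^{(l)}\|_p\le C|u|^\alpha\qquad\text{for }|l|=k.
\end{align}
The Taylor remainder $\rho(x,u)=g(x+u)-\sum_{|l|\le k}u^lg^{(l)}(x)/l!$ satisfies $\|\rho(\cdot,u)\|_p\le C|u|^{k+\alpha}$. For $k=0$ this is (\ref{modulus}). For $k\ge1$ it follows from Minkowski's integral inequality and the formula
\begin{align*}
\rho(x,u)=\sum_{|l|=k}\frac{k\,u^l}{l!}\int_0^1(1-t)^{k-1}\big(g^{(l)}(x+tu)-g^{(l)}(x)\big)dt,
\end{align*}
valid for almost every $x$. As $K$ has order $r>k$, we have $g_h(x)-g(x)=\int\rho(x,hu)K(u)du$. Minkowski's inequality and (A4) then give $\|g_h-g\|_p\le Ch^{k+\alpha}$.

The first bound is the case $g=f$, $p=\infty$, $k=r-1$, $\alpha=1$. For the second, we check (\ref{modulus}) for $g=\psi$, $p=2$ and $k+\alpha=s$. Take a smooth function $\theta$, equal to $1$ on $Q$, with compact support in the open set $\{f>b/2\}$. Then $\psi=\varphi\chi$ with $\chi=\theta/f$, and the derivatives of $\chi$ up to order $r$ are bounded. By Leibniz's formula, each derivative of order $k$ of $\psi$ is a finite sum of products $AB$. Here $A$ is a derivative of $\varphi$ of order at most $k$, so that $A\in L_2$, and $B$ is bounded and Lipschitz, hence $\alpha$-H\"older. By (\ref{nikol}),
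\begin{align*}
\|(AB)(\cdot+u)-AB\|_2\le\|B\|_\infty\|A(\cdot+u)-A\|_2+\|A\|_2\|B(\cdot+u)-B\|_\infty\le C|u|^\alpha,
\end{align*}
which proves (\ref{modulus}).
\end{proof}

\end{document}
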